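\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Z{\mathbb{Z}}
\def\ihh{\mathsf{iHH}}
\def\hr{\mathsf{HR}}
\def\CH{\mathsf{CH}}
\def\Tor{\mathsf{Tor}}
\def\tr{\mathsf{tr}}
\def\res{\mathsf{res}}
\def\fix{\mathrm{fix}}
\def\op{\mathrm{op}}
\def\rev{\mathrm{rev}}
\def\cL{\mathcal{L}}
\def\half{\tfrac{1}{2}}
\newcommand{\und}[1]{{\underline{#1}}}
\def\Af{\und{A}^\fix}
\DeclareMathOperator{\sd}{sd}

\begin{document}
\title[One complex for reflexive and involutive Hochschild homology]
{One complex for reflexive homology, involutive Hochschild homology
and the flip circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Richter showed that the equivariant Loday construction
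of the flip circle computes both reflexive homology and involutive
Hochschild homology, for flat algebras with anti-involution that contain
$\frac12$. We give a short proof. At the trivial orbit, the chain complex
of the Loday construction is itself obtained from a flat resolution for
each of the two $\Tor$-groups that define these theories. The argument
also shows that the comparison with reflexive homology needs no flatness,
and that the two $\Tor$-groups agree for every flat algebra with
anti-involution.
\end{abstract}
\maketitle

\section{Introduction}

The equivariant Loday constructions of Lindenstrauss, Richter and Zou
\cite{lrz} describe homology theories in terms of simplicial sets with a
group action. A basic example is the flip circle $S^\sigma$, on which
$C_2=\langle\tau\rangle$ acts by a reflection. Its Loday construction is
an algebraic counterpart of Real topological Hochschild homology
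\cite{dmpr}, and it can be applied to the fixed point Mackey functor $\Af$
of any algebra $A$ with anti-involution.

Two other homology theories for such algebras are defined as
$\Tor$-groups. Reflexive homology, $\hr^+_*$, is the functor homology of
one of the crossed simplicial groups of \cite{fl} and was developed by
Graves \cite{graves}. Involutive Hochschild homology, $\ihh_*$, is due to
Fern\`andez-Val\`encia and Giansiracusa \cite{fvg}, who built on work of
Braun \cite{braun}. The main result of Lindenstrauss and Richter
\cite[Theorems 9.4 and 9.6]{lr} compares all three. We reprove it in
sections \ref{sec:orbit}--\ref{sec:ihh}:

\bigskip

\textbf{Theorem} (Theorems \ref{thm:hr} and \ref{thm:ihh}) \,
Let $k$ be a commutative ring and let $A$ be an associative $k$-algebra
with a $k$-linear anti-involution. If $\half\in A$ and $A$ is $k$-flat,
then
\[ \ihh^k_*(A;A)\cong
   \pi_*\bigl(\cL^{C_2,\und{k}^c}_{S^\sigma}(\Af)(C_2/C_2)\bigr)
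   \cong \hr^{+,k}_*(A;A). \]
For $k=\Z$ the same holds for the absolute construction
$\cL^{C_2}_{S^\sigma}(\Af)$. In both cases the second isomorphism holds
without the flatness assumption.

\bigskip

This includes the commutative versions
\cite[Theorems 6.4, 6.5, 7.2 and 7.3]{lr}. The proof in \cite{lr} first
computes box products with norms from generators and relations, with a
separate argument for the relative case. It reaches reflexive homology by
averaging two explicit chain maps to an equivariant quasi-isomorphism with
the Hochschild complex and then applying a consequence of Graves'
bicomplex. For involutive Hochschild homology it verifies the axioms that
characterize $\Tor$.

We replace these steps by three \emph{isomorphisms} of chain complexes.
Let $\cL$ be either Loday construction and let $B(A)$ be its value at the
free orbit. Then
\[ \cL(C_2/C_2)\cong B(A)_{C_2},\qquad
   Q\otimes_{\Delta R^\op}\CH^k(A;A)\cong B(A)_{C_2},\qquad
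   P\otimes_{A^{ie}}A\cong B(A)_{C_2}. \]
The first one is given by the transfer. In the second, $Q$ consists of the
chains on the posets of subintervals of $\{0,\dots,q\}$, and in the third,
$P$ is a bar resolution. Once $2$ is inverted, $Q$ and $P$ are flat
resolutions of the modules in the definitions of $\hr^+_*$ and $\ihh_*$,
and the theorem follows. We need neither the value of the norm at the
trivial orbit nor a map between resolutions, and no signed involution or
bicomplex occurs. The proof takes only definitions from
\cite{lr,graves,fvg}.

Several ingredients have appeared before. The use of Frobenius reciprocity
in section \ref{sec:orbit} comes from \cite[Lemma 3.2]{lr}; Richter
\cite[\S 2]{richter} extends that lemma to all finite groups by means of a
formula of Lewis. The link between the bar construction and the
Segal--Quillen subdivision \cite[Appendix 1]{segal} is established for
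spectra in \cite[\S 2.2]{dmpr}, and the proof of \cite[Corollary 6.2]{lr}
mentions it for the non-equivariant comparison. Graves
\cite[\S 2]{graves}, following \cite{fl}, also resolves the constant
functor with the help of representable ones, and \cite[\S 3]{fvg} uses a
different bar resolution with an involution. Our main point is to
subdivide the representable functors. This produces $Q$ and makes the
equivariant comparison with the Hochschild chain complex unnecessary.

Section \ref{sec:two} is a supplement that is not needed for the theorem.
There we show that the two outer terms agree for flat $A$ even if $2$ is
not invertible.

\section{The Loday construction of the flip circle}\label{sec:defs}

We fix a commutative ring $k$ and a unital associative $k$-algebra $A$
with a $k$-linear anti-involution $a\mapsto\bar a$, and we write $\otimes$
for $\otimes_k$. A simplicial module and its chain complex are denoted by
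the same symbol. We use the standard fact that $\Tor$ can be computed from
a flat resolution \cite[Lemma 3.2.8]{weibel}, for modules over a ring or
over a small category. Recall also that $C_2$-coinvariants are exact on
$\Z[\half][C_2]$-modules.

\subsection{The bar construction}
The group $C_2$ acts on the algebra $A^e=A\otimes A^\op$ by
$\tau(a\otimes b)=\bar b\otimes\bar a$. An \emph{involutive bimodule} is
an $A$-bimodule $M$ over $k$ with a $k$-linear involution such that
$\overline{amb}=\bar b\bar m\bar a$. We regard $A$ as a right and $M$ as a
left $A^e$-module via
\begin{equation}\label{eq:actions}
 c\cdot(a\otimes b)=bca,\qquad (a\otimes b)\cdot m=amb.
\end{equation}
Let $B(M)=B^k(A,A^e,M)$ be the two-sided bar construction, so that
\[ B_n(M)=A\otimes(A^e)^{\otimes n}\otimes M. \]
If we number the factors from $0$ to $n+1$, then $d_i$ multiplies the
factors $i$ and $i+1$, and $s_i$ inserts a unit between them. These maps
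commute with the diagonal $C_2$-action.

\subsection{Mackey functors}
A $C_2$-Mackey functor $\und{X}$ consists of a $\Z[C_2]$-module
$\und{X}(C_2/e)$, an abelian group $\und{X}(C_2/C_2)$, and additive maps
$\tr\colon\und{X}(C_2/e)\to\und{X}(C_2/C_2)$ and $\res$ in the other
direction, with
\[ \tr\circ\tau=\tr,\qquad \tau\circ\res=\res,\qquad
   \res\circ\tr=1+\tau. \]
Colimits are formed orbitwise. For a $\Z[C_2]$-module $L$, the Mackey
functor $\und{L}^\fix$ has the values $L$ and $L^{C_2}$, with $\tr=1+\tau$
and $\res$ the inclusion. Thus a map $\und{X}\to\und{L}^\fix$ is the same
as an equivariant map $\und{X}(C_2/e)\to L$. For $k$ with the trivial
action we write $\und{k}^c$.

The box product $\und{X}\Box\und{Y}$ \cite[Definition 3.1]{hm} has the
value $\und{X}(C_2/e)\otimes_\Z\und{Y}(C_2/e)$ at the free orbit, with the
diagonal action. At the trivial orbit it is generated by transfers and by
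elements $x\otimes y$ with $x\in\und{X}(C_2/C_2)$ and
$y\in\und{Y}(C_2/C_2)$. Among its defining relations is Frobenius
reciprocity:
\begin{equation}\label{eq:frob}
 \tr(u)\otimes y=\tr(u\otimes\res(y))\qquad\text{for }u\in\und{X}(C_2/e).
\end{equation}
Relative box products are the usual coequalizers, so they are quotients of
absolute ones.

\subsection{The Loday construction}
The norm $N_e^{C_2}$ of \cite{hm} is a strong symmetric monoidal functor
from abelian groups to Mackey functors, so $\und{N}=N_e^{C_2}A$ is a
monoid for $\Box$. Its value at the free orbit is $A\otimes_\Z A$ with the
flip action. We identify this with $A\otimes_\Z A^\op$ by
$a\otimes b\mapsto a\otimes\bar b$; the action then becomes
$\tau(a\otimes b)=\bar b\otimes\bar a$, as in \cite[\S 9]{lr}. The
relative norm is
\[ \und{N}^k=\und{N}\Box_{N_e^{C_2}k}\und{k}^c, \]
where $N_e^{C_2}k\to\und{k}^c$ is the multiplication at the free orbit.
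Hence $\und{N}^k(C_2/e)=A^e$. By the description of maps into $\Af$, the
formulas \eqref{eq:actions} make $\Af$ a right and a left module over each
of the two norms.

The simplicial set $S^\sigma$ consists of two copies of $\Delta^1$, glued
along their boundaries and exchanged by $\tau$. In degree $n$ it has two
fixed points and $n$ free orbits. The Loday construction places $\Af$ at
each fixed point and a norm at each free orbit, which gives the bar
constructions
\[ \cL^{C_2}_{S^\sigma}(\Af)=B(\Af,\und{N},\Af),\qquad
   \cL^{C_2,\und{k}^c}_{S^\sigma}(\Af)=B^{\und{k}^c}(\Af,\und{N}^k,\Af), \]
formed with $\Box$ and with $\Box_{\und{k}^c}$, respectively. See
\cite[(7.4) and \S 8]{lrz} for commutative $A$ and \cite[\S 9]{lr} in
general.

From now on $\cL$ denotes either of these, with $k=\Z$ in the first case.
Evaluation at the free orbit turns box products into tensor products and
preserves coequalizers. In both cases we therefore have
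$\cL(C_2/e)=B(A)$ as simplicial $C_2$-modules.

\section{Identifying $\cL$ at the trivial orbit}\label{sec:orbit}

\begin{prop}\label{prop:transfer}
If $\half\in A$, then the transfer induces a simplicial isomorphism
\[ B(A)_{C_2}\cong\cL(C_2/C_2). \]
\end{prop}

\begin{proof}
The transfer factors through the coinvariants. It is simplicial because
the faces and degeneracies of $\cL$ are maps of Mackey functors.

If $\tr(u)=0$, then $u+\tau u=\res(\tr(u))=0$, so the class of $u$ in
$B_n(A)_{C_2}$ is annihilated by $2$ and hence is zero. This proves
injectivity.

For surjectivity, note that $\cL_n$ is a quotient of $\Af\Box\und{Y}$,
where $\und{Y}$ is the box product of the remaining factors. For
$a\in A^{C_2}$ and $y\in\und{Y}(C_2/C_2)$, relation \eqref{eq:frob} gives
\[ a\otimes y=\tr(a/2)\otimes y=\tr\bigl(a/2\otimes\res(y)\bigr). \]
So all generators of $(\Af\Box\und{Y})(C_2/C_2)$ are transfers, and the
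transfer is also onto in any quotient.
\end{proof}

\section{Reflexive homology via subdivision}\label{sec:hr}

The category $\Delta R$ arises from $\Delta$ by adjoining an involution
$\rho_p$ of each object $[p]=\{0,\dots,p\}$. Every morphism $[p]\to[q]$ is
uniquely of the form $\varphi$ or $\varphi\rho_p$ with $\varphi$ in
$\Delta$, and
\[ \rho_q\varphi=\varphi^\rev\rho_p,\qquad\text{where }
   \varphi^\rev(i)=q-\varphi(p-i). \]
Left $\Delta R^\op$-modules are contravariant functors from $\Delta R$ to
$k$-modules, and right modules are covariant ones. The simplicial
Hochschild module $\CH^k_p(A;M)=M\otimes A^{\otimes p}$ of an involutive
bimodule is a left module, with $\rho_p$ acting by
\[ m\otimes a_1\otimes\dots\otimes a_p\mapsto
   \bar m\otimes\bar a_p\otimes\dots\otimes\bar a_1. \]
If $k^*$ denotes the constant right module, then by definition
\cite[\S 1]{graves}
\[ \hr^{+,k}_*(A;M)=\Tor_*^{\Delta R^\op}(k^*,\CH^k(A;M)). \]

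We recall the Segal--Quillen subdivision. Relabel the elements of $[2n+1]$
as
\[ n'<\dots<0'<0<\dots<n. \]
A morphism $\alpha\colon[l]\to[n]$ of $\Delta$ gives a morphism
$\tilde\alpha\colon[2l+1]\to[2n+1]$ of $\Delta$ with $i\mapsto\alpha(i)$
and $i'\mapsto\alpha(i)'$. Since $\tilde\alpha^\rev=\tilde\alpha$, it
commutes with the involutions $\rho$. Every contravariant functor $X$ on
$\Delta R$ thus yields a simplicial object $\sd X$ with $C_2$-action: we
set $(\sd X)_n=X_{2n+1}$, let $\alpha$ act through $\tilde\alpha$, and let
$\tau$ act through $\rho_{2n+1}$. In degree $n$ the $i$th face of $\sd X$
is $d_{n-i}d_{n+1+i}$ and the $i$th degeneracy is $s_{n-i}s_{n+1+i}$.

\begin{lem}\label{lem:sd}
There is an equivariant simplicial isomorphism
$\sd\CH^k(A;M)\cong B(M)$.
\end{lem}

\begin{proof}
Reorder the tensor factors:
\[ m\otimes b_n\otimes\dots\otimes b_1\otimes c\otimes
   a_1\otimes\dots\otimes a_n\mapsto
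   c\otimes(a_1\otimes b_1)\otimes\dots\otimes(a_n\otimes b_n)\otimes m. \]
On both sides the $i$th face forms $b_1ca_1$ if $i=0$, the products
$a_ia_{i+1}$ and $b_{i+1}b_i$ if $0<i<n$, and $a_nmb_n$ if $i=n$. The
$i$th degeneracy inserts $1\otimes1$ as the pair number $i+1$. The
involution exchanges each $a_j$ with $b_j$ and puts a bar on every entry.
\end{proof}

Now let $F_p=k\{\Delta R([p],-)\}$ be the representable right module,
where $k\{S\}$ is the free $k$-module on $S$. It depends contravariantly
on $[p]$, so we can define a simplicial right module
\[ Q=(\sd F)_{C_2}. \]
The Yoneda isomorphism $F_p\otimes_{\Delta R^\op}X\cong X_p$ is natural in
$[p]$, and tensor products commute with coinvariants. Hence for every left
module $X$ we have
\begin{equation}\label{eq:Q}
 Q\otimes_{\Delta R^\op}X\cong(\sd X)_{C_2}.
\end{equation}

\begin{lem}\label{lem:Q}
The map $Q_0\to k^*$ that sends the class of every morphism to $1$ makes
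$Q$ a resolution of $k^*$.
\end{lem}

\begin{proof}
We check exactness at an object $[q]$. Each $C_2$-orbit in
$\Delta R([2n+1],[q])$ contains exactly one morphism of $\Delta$, and
precomposition with $\tilde\alpha$ preserves these representatives. So
$Q_n([q])$ is free on the sequences
\[ x_n\leq\dots\leq x_0\leq y_0\leq\dots\leq y_n \]
in $[q]$, that is, on the chains of intervals
$[x_0,y_0]\subseteq\dots\subseteq[x_n,y_n]$, and the $i$th face omits the
$i$th interval. Thus $Q([q])$ is the chain complex of the nerve of the
poset of non-empty intervals in $[q]$. This poset has the greatest element
$[0,q]$, so its nerve is contractible.
\end{proof}

\begin{thm}\label{thm:hr}
If $\half\in A$, then $\hr^{+,k}_*(A;M)\cong\pi_*(B(M)_{C_2})$ for every
involutive bimodule $M$. In particular,
\[ \pi_*(\cL(C_2/C_2))\cong\hr^{+,k}_*(A;A). \]
\end{thm}

\begin{proof}
After inverting $2$, the right-hand side of \eqref{eq:Q} is exact in $X$
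in each degree. By Lemma \ref{lem:Q}, $Q[\half]$ is therefore a flat
resolution of $k^*[\half]$. Take $X=\CH^k(A;M)$. As $2$ acts invertibly on
$X$, inverting $2$ in the other variable changes neither $\Tor$ nor the
tensor product. Hence
\[ \Tor_*^{\Delta R^\op}(k^*,X)\cong
   \Tor_*^{\Delta R^\op}(k^*[\half],X)\cong
   H_*(Q\otimes_{\Delta R^\op}X)\cong\pi_*(B(M)_{C_2}), \]
where the last step uses \eqref{eq:Q} and Lemma \ref{lem:sd}. For $M=A$
apply Proposition \ref{prop:transfer}.
\end{proof}

\section{Involutive Hochschild homology via the bar resolution}
\label{sec:ihh}

The involutive enveloping algebra is $A^{ie}=A^e\oplus A^e\tau$, with
$\tau^2=1$ and $\tau z=\tau(z)\tau$ for $z\in A^e$. Its left modules are
the involutive bimodules. A right module is a right $A^e$-module $V$ with
an involution such that $\overline{vz}=\bar v\,\tau(z)$; an example is $A$
with the action \eqref{eq:actions}. By definition
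(\cite[Definition 3.3.1]{fvg}, \cite[Definition 7.1]{lr}),
\[ \ihh^k_*(A;M)=\Tor_*^{A^{ie}}(A,M). \]

\begin{thm}\label{thm:ihh}
If $\half\in A$ and $A$ is $k$-flat, then
$\ihh^k_*(A;M)\cong\pi_*(B(M)_{C_2})$ for every involutive bimodule $M$.
In particular,
\[ \pi_*(\cL(C_2/C_2))\cong\ihh^k_*(A;A). \]
\end{thm}

\begin{proof}
Let $P=B(A^e)$ be the bar resolution of the right $A^e$-module $A$; it is
exact because appending a factor $1\in A^e$ is an extra degeneracy. With
the diagonal involution it is a resolution of $A$ by right
$A^{ie}$-modules. Tensoring over $A^{ie}$ instead of $A^e$ imposes just
the further relations $\bar v\otimes m=v\otimes\bar m$, so
\begin{equation}\label{eq:P}
 P\otimes_{A^{ie}}M\cong(P\otimes_{A^e}M)_{C_2}\cong B(M)_{C_2}.
\end{equation}
In degree $n$ this is $(A\otimes(A^e)^{\otimes n}\otimes M)_{C_2}$, which
is exact in $M$ because $A$ is $k$-flat and $\half\in A$. So $P$ is a flat
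resolution, and \eqref{eq:P} computes $\Tor_*^{A^{ie}}(A,M)$. For $M=A$
apply Proposition \ref{prop:transfer}.
\end{proof}

This completes the proof of the theorem in the introduction.

\section{The case where $2$ is not invertible}\label{sec:two}

For $A=k=\Z$ the Loday construction gives a different answer than the two
$\Tor$-groups, but these still agree with each other \cite[\S 8]{lr}.
Replacing coinvariants by homotopy orbits shows that this agreement is a
general fact. Graves proved it under a projectivity assumption on $A$ as a
$k[C_2]$-module \cite[Theorem 9.1]{graves}; compare also the description
of reflexive homology as hyperhomology in \cite[Proposition 2.3]{graves}.

\begin{prop}
If $A$ is $k$-flat, then $\ihh^k_*(A;M)\cong\hr^{+,k}_*(A;M)$ for every
involutive bimodule $M$.
\end{prop}

\begin{proof}
Let $W$ be a free $\Z[C_2]$-resolution of $\Z$. For a chain complex $D$
with $C_2$-action set $D_{hC_2}=(W\otimes_\Z D)_{C_2}$. Each term of this
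complex is, naturally in $D$, a direct sum of terms of $D$.

In particular, $(\sd F)_{hC_2}$ consists of projective modules. Its
projection to $Q$ is a quasi-isomorphism, because every $F_{2n+1}([q])$ is
free over $k[C_2]$. By Lemma \ref{lem:Q} it is a projective resolution of
$k^*$, and Lemma \ref{lem:sd} gives
$\hr^{+,k}_*(A;M)\cong H_*(B(M)_{hC_2})$.

On the other hand, $W\otimes_\Z P$ with the diagonal involution is a
resolution of $A$ by right $A^{ie}$-modules. As in \eqref{eq:P} we have
$(W\otimes_\Z P)\otimes_{A^{ie}}M\cong B(M)_{hC_2}$. This is degreewise
exact in $M$ since $A$ is $k$-flat. So the resolution is flat, and
$\ihh^k_*(A;M)\cong H_*(B(M)_{hC_2})$ as well.
\end{proof}

\end{document}
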